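\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Weakly regular hypersurfaces of nonnegative curvature]
{Weakly regular hypersurfaces of nonnegative curvature in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete hypersurface of $\R^{n+1}$ with nonnegative sectional
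curvature is either convex or a cylinder over a plane curve, provided that it is
a $C^{1,\alpha}$ isometric immersion with $\alpha>2/3$, or that it is of class
$C^1\cap W^{2,2}_{loc}$. These exponents do not depend on $n$, whereas Sacksteder's
classical theorem asks for $n+1$ derivatives. We also determine the local structure
of functions of the same regularity whose Hessian has nonnegative $2\times2$ principal
minors, in every basis, in the sense of distributions. In particular, very weak
$C^{1,\alpha}$ solutions of the planar Monge-Amp\`ere equation with positive right-hand
side are, up to sign, locally strictly convex when $\alpha>2/3$, with no
assumption on their boundary values.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

By the Gauss equation, a hypersurface of Euclidean space has nonnegative sectional
curvature exactly when its second fundamental form is semidefinite at each point.
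This does not make it locally convex, since the form may be positive at some points
and negative at others. For complete hypersurfaces, however, such a change of sign can
happen only in one way. Following the work of Hadamard, Stoker, and Chern and Lashof
\cite{ChL} on surfaces, this was established in all dimensions by Hartman and
Nirenberg \cite{HN} for flat metrics, and by Sacksteder \cite{Sa} for all others.

\begin{theorem}\label{T.classical}
Let $X:M^n\to\R^{n+1}$, $n\ge 2$, be a complete, connected hypersurface of class
$C^{n+1}$ with nonnegative sectional curvature. Then either $X$ embeds $M$ as the
boundary of a convex set, or $X$ is a cylinder over a plane curve.
\end{theorem}

The number of derivatives grows with $n$ because of Sard's theorem, which is used both
in \cite{Sa} and in the Morse theoretic approach of do Carmo and Lima \cite{dCL}.
Some regularity is certainly needed. The Nash-Kuiper theorem \cite{Nash, Kuiper}
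provides nonconvex $C^1$ isometric embeddings of the round sphere, and this
flexibility is now known to persist, at least locally, in $C^{1,\alpha}$ for
$\alpha<1/(2n-1)$, see Inauen \cite{In}. The problem we address is whether Theorem
\ref{T.classical} holds in the H\"older and Sobolev classes below $C^2$ in which
isometric immersions are usually studied.

For $n=2$ one can call on Pogorelov's theory of $C^1$ surfaces of bounded extrinsic
curvature \cite[Chapter IX]{Po}. Borisov, and then Conti, De Lellis and Sz\'ekelyhidi
\cite{CDS}, showed that it applies to $C^{1,\alpha}$ isometric immersions of positively
curved surfaces when $\alpha>2/3$, and Pakzad \cite{Pak2} extended this to nonnegative
distributional curvature. Surfaces of Sobolev regularity are treated by Hornung and
Vel\v ci\'c \cite{HV} and by Newell and Nguyen \cite{NN}. For flat metrics,
developability was proved in \cite{Pak1, LiuP} for $W^{2,2}$ immersions, and in
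\cite{DLP} for $C^{1,\alpha}$ surfaces with $\alpha>2/3$. Pogorelov's convexity
theorems are two-dimensional, and much less is known about curved hypersurfaces of
higher dimension; see Behr and Olbermann \cite{BO} for results on their extrinsic
curvature.

There is a corresponding local question about scalar functions. For $u\in C^1(\Omega)$,
$\Omega\subset\R^n$, and $a,b\in\R^n$, consider the distribution
\begin{equation}\label{K.def}
K_u(a,b):=\partial_a\partial_b(\partial_au\,\partial_bu)
-\tfrac12\,\partial_a^2\big((\partial_bu)^2\big)
-\tfrac12\,\partial_b^2\big((\partial_au)^2\big).
\end{equation}
If $u\in W^{2,2}_{loc}$, it equals
$\partial_a^2u\,\partial_b^2u-(\partial_a\partial_bu)^2$. For $n=2$, the distribution
$K_u(e_1,e_2)$ is the very weak Hessian determinant $\Det D^2u$. \v Sver\'ak proved
that planar $W^{2,2}$ functions with $\det D^2u\ge\delta>0$ are locally convex up to
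sign, see \cite{LMP}. The analogous statement for very weak $C^{1,\alpha}$ solutions is
false when $\alpha<1/3$ \cite{CHI}. For $\alpha>2/3$ it has been studied in
\cite{LeP, Pak2, NN}. Newell and Nguyen obtain convexity for graphs that have planar
boundary and lie on one side of that plane. They record in \cite[Remark 5.14]{NN} that
the question is open without these conditions, even if $\alpha>2/3$ and
$\Det D^2u\ge\delta>0$.

In this paper we answer both questions. We use neither Sard's theorem, nor degree
theory, nor Pogorelov's theory. The argument rests on a maximum principle for the
directional derivatives of $u$, and it is the same in every dimension.

\subsection{Main results}

We start with the regularity class in which we work.

\begin{definition}\label{D.B}
A continuous map $F$ on an open set $\Omega\subset\R^n$ has {\em small cubic
oscillation} if, for every compact $Z\subset\Omega$,
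\begin{equation}\label{cubic}
\lim_{r\to0}\ r^{-n-2}\int_Z\int_{B_r(z)}|F(z')-F(z)|^3\,dz'\,dz=0 .
\end{equation}
We denote by $\calB$ the class of $C^1$ maps whose derivative has small cubic
oscillation. A function $u:\Omega\to\R$ is {\em admissible} if $u\in\calB$ and
$K_u(a,b)\ge0$ for all $a,b\in\R^n$.
\end{definition}

Condition \eqref{cubic} is local. It is preserved when $F$ is composed on the right with
a $C^1$ diffeomorphism, or on the left with a smooth map, so $\calB$ makes sense on a
smooth manifold. It is clear that $\calB$ contains $C^{1,\alpha}_{loc}$ for
$\alpha>2/3$. It also contains $C^1\cap W^{2,2}_{loc}$: for such maps the integral in
\eqref{cubic}, with exponent $2$ in place of $3$, is $O(r^{n+2})$, and the remaining
factor tends to zero uniformly.

\begin{definition}
A $C^1$ immersion $X:M^n\to\R^{n+1}$ is {\em complete} if the length metric that it
induces on $M$ is complete. It is a {\em cylinder} if $M$ can be identified with
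$\Lambda\times\R^{n-1}$, for a $1$-manifold $\Lambda$, in such a way that after a rigid
motion $X(s,y)=(c(s),y)$ for some immersed curve $c:\Lambda\to\R^2$.
\end{definition}

Our first result extends Theorem \ref{T.classical}.

\begin{theorem}\label{T.global}
Let $M$ be a connected smooth manifold of dimension $n\ge2$, and let
$X:M\to\R^{n+1}$ be a complete $C^1$ immersion. Assume one of the following.
\begin{itemize}
\item[(a)] $X\in W^{2,2}_{loc}$, and its second fundamental form is semidefinite at
almost every point, with a sign that may depend on the point.
\item[(b)] $X\in\calB$, for instance $X\in C^{1,\alpha}_{loc}$ with $\alpha>2/3$, and the
induced metric is of class $C^2$ with nonnegative sectional curvature.
\end{itemize}
Then either $X$ embeds $M$ as the boundary of a convex set, or $X$ is a cylinder.
\end{theorem}

The second result is local. It says that the convex and concave parts of an admissible
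function are kept apart by flat pieces that cut all the way across the domain.

\begin{theorem}\label{T.local}
Let $\Omega\subset\R^n$, $n\ge2$, be open and convex, and let $u:\Omega\to\R$ be
admissible. Call a maximal convex subset of $\Omega$ on which $u$ is affine a {\em face}.
\begin{itemize}
\item[(i)] The faces are pairwise disjoint and relatively closed, and $Du$ is constant on
each of them.
\item[(ii)] If $u$ is neither convex nor concave on a convex open set $U\subset\Omega$,
then there is a face $W$ such that $U$ meets two different components of
$\Omega\setminus W$.
\item[(iii)] For every $z\in\Omega$, either $u$ is convex or concave in a neighborhood
of $z$, or there is a hyperplane $\PP\ni z$ such that $Du$ is constant on
$\PP\cap\Omega$.
\end{itemize}
\end{theorem}

This settles the question in \cite[Remark 5.14]{NN}.

\begin{corollary}\label{C.MA}
Let $\Omega\subset\R^2$ be open and connected. Assume that $u\in\calB$, for instance
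$u\in C^{1,\alpha}_{loc}(\Omega)$ with $\alpha>2/3$, and that $\Det D^2u$ is bounded below
by a positive continuous function. Then one of $u$ and $-u$ is locally strictly convex in
$\Omega$, and its Monge-Amp\`ere measure in the sense of Alexandrov is $\Det D^2u$.
\end{corollary}

\begin{remark}
For $n\ge3$ we have not found Theorem \ref{T.global} in the literature even for
hypersurfaces of class $C^2$. On the other hand, we do not lower the exponent $2/3$,
and we make no claim that it is optimal.
\end{remark}

\begin{remark}\label{R.planar}
If $n=2$, $u\in W^{2,2}_{loc}$ and $\det D^2u\ge0$ a.e., then $u$ is automatically $C^1$,
and hence admissible. Indeed the map $(\partial_1u-z^2,\,\partial_2u+z^1)$ has Jacobian
$1+\det D^2u>0$, so it is continuous by \cite{VG}. This device goes back to \v Sver\'ak
and Kirchheim \cite{Ki}. For $n\ge3$ the continuity of $Du$ is a real assumption, as
$u(z)=|z|$ shows.
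\end{remark}

\subsection{Some examples}

\begin{example}
The function $u(x,t)=x^3(1+t^2)$, taken from \cite{Sa}, has
$\det D^2u=12x^4(1-2t^2)\ge0$ in the strip $2t^2<1$. It is convex for $x>0$ and concave
for $x<0$, and $Du$ vanishes on $\{x=0\}$. Thus both alternatives in Theorem
\ref{T.local}(iii) occur. Also, in Corollary \ref{C.MA} it would not be enough to assume
that the determinant is positive almost everywhere.
\end{example}

\begin{example}
The face in Theorem \ref{T.local}(ii) need not contain a set of the form
$\PP\cap\Omega$. In $\Omega=\R\times\{t\in\R^2:|t|^2<2\}$, let
\[
u(x,t)=(t_1^2-1-x)_+^3-(x-1+t_2^2)_+^3 .
\]
This is a difference of two convex $C^2$ functions with disjoint supports, so it is
admissible. The supports are separated by the face $\{t_1^2-1\le x\le1-t_2^2\}$. If this
face contained the graph of an affine function $\ell(t)$ over the disk, we would have both
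$\ell(0)\ge1$ and $\ell(0)\le-1$.
\end{example}

\begin{example}
In polar coordinates on $\R^2$, let $u=r\cos3\theta$. Then $u$ is Lipschitz, belongs to
$W^{2,p}_{loc}$ for all $p<2$, and satisfies $\det D^2u=0$ a.e. Conclusion (iii) fails at
the origin, and the graph is complete but neither convex nor a cylinder. So the exponent
$2$ in Remark \ref{R.planar} cannot be lowered.
\end{example}

\subsection{Notation, and a sketch of the argument}\label{S.notation}

Much of the work is done in a two-dimensional affine plane $\Pi\subset\R^n$. We use
affine coordinates $(x,t)$ on $\Pi$, not necessarily orthogonal, and we write
\[
g=\partial_xu,\qquad f=\partial_tu
\]
for the derivatives of $u|_\Pi$. The closed segment from $p$ to $q$ is $[p,q]$. A
subscript $\e$ denotes convolution with a standard nonnegative mollifier supported in
$B_\e$. Admissibility is unaffected by adding an affine function to $u$, by changing
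its sign, or by an affine change of variables, and we use this freely.

The idea is best seen for a smooth $u$ in the plane. For every function $\eta$,
\begin{equation}\label{identity}
\eta''(g)\,\det D^2u=\partial_x\big(\eta'(g)\,u_{tt}\big)-\partial_t^2\,\eta(g).
\end{equation}
Think of $t$ as time, and take $\eta(s)=(s-c)_+$. If $\det D^2u\ge0$, integration in $x$
shows that the area of a bump of $g(\cdot,t)$ above the level $c$ is a concave function
of $t$. A nonnegative concave function that vanishes at an interior point vanishes
identically, so bumps can neither appear nor disappear. In particular, a local maximum
of $g(\cdot,0)$, which is an inflection point of $u(\cdot,0)$, persists in time and keeps
its value. One then shows that it travels along a straight line.

In Section \ref{S.ineq} we obtain an integrated form of \eqref{identity} for admissible
functions. This is the only place where \eqref{cubic} is used. In Section \ref{S.max} we
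deduce the maximum principle and part (i) of Theorem \ref{T.local}. Section \ref{S.crest}
contains the main step, which is that the face through an inflection point extends to the
boundary of the domain. The proofs of Theorem \ref{T.local} and Corollary \ref{C.MA} are
completed in Section \ref{S.local}. In Section \ref{S.global} we show that on a complete
hypersurface every inflection point lies on an entire $(n-1)$-plane. This reduces Theorem
\ref{T.global} to the known description of complete locally convex hypersurfaces.

\section{Curvature inequalities for graphs}\label{S.ineq}

This section contains two propositions. The first reduces the hypotheses of Theorem
\ref{T.global} to those of Theorem \ref{T.local}.

\begin{proposition}\label{P.graph}
Let $X$ satisfy {\rm (a)} or {\rm (b)} of Theorem \ref{T.global}. Suppose that, in some
Cartesian coordinates, $X$ maps an open subset of $M$ diffeomorphically onto the graph of
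a $C^1$ function $u$. Then $u$ is admissible.
\end{proposition}

The second is our weak form of \eqref{identity}.

\begin{proposition}\label{P.entropy}
Let $u$ be admissible in $\Omega$, and let $\Pi$ be a plane with coordinates $(x,t)$. Let
$\eta:\R\to\R$ be smooth and convex, and let $\phi\in C^\infty_c(\Omega\cap\Pi)$ be
nonnegative. Assume that $g(z)\notin\supp\eta''$ for all $z\in\supp\phi_x$. Then
\begin{equation}\label{entropy}
\iint \big[\,\eta(g)\,\phi_{tt}+\eta'(g)\,u\,\phi_{xtt}\,\big]\,dx\,dt\le0 .
\end{equation}
\end{proposition}

Both rely on the commutator estimate of Constantin, E and Titi \cite{CET}, which was
brought to this subject in \cite{CDS}.

\begin{lemma}\label{L.comm}
Let $F$ have small cubic oscillation, and put
$S_\e:=(F\otimes F)_\e-F_\e\otimes F_\e$. Then
\[
|DS_\e|\,\big(1+|DF_\e|+|DS_\e|\big)\to0\quad\mbox{in }L^1_{loc}\mbox{ as }\e\to0 .
\]
\end{lemma}

\begin{proof}
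Let $\omega_\e(z)^3:=\e^{-n}\int_{B_\e(z)}|F(z')-F(z)|^3dz'$. Neither $DF_\e$ nor $S_\e$
changes when a constant is subtracted from $F$. Subtracting $F(z)$ and differentiating
the mollifier, we find that $|DF_\e|\le C\omega_\e/\e$ and $|DS_\e|\le C\omega_\e^2/\e$
at $z$. So the quantity in the lemma is at most
$C(\omega_\e^2/\e+\omega_\e^3/\e^2+\omega_\e^4/\e^2)$. On a compact set $\omega_\e$ is
bounded and $\int\omega_\e^3=o(\e^2)$. Hence $\int\omega_\e^4=o(\e^2)$ and, by H\"older's
inequality, $\int\omega_\e^2=o(\e^{4/3})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P.graph}]
{\bf 1}. The statement is local, so we work in a small coordinate ball of $M$. Write
$X=(Y,X^{n+1})$, where $Y$ is a $C^1$ diffeomorphism and $X^{n+1}=u\circ Y$. Then $Du$ is
a smooth function of $DX$, composed with $Y^{-1}$. Thus $u\in\calB$ in both cases.

In case (a) the same formula shows that $u\in W^{2,2}_{loc}$, and that the second
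fundamental form is a.e. the pullback by $Y$ of $\pm(1+|Du|^2)^{-1/2}D^2u$. So $D^2u$ is
semidefinite a.e., and $K_u(a,b)\ge0$.

{\bf 2}. In case (b), let $\gamma=DX^TDX$. On a slightly smaller ball, and for small $\e$,
the map $X_\e$ parametrizes the graph of a smooth function $u^\e$, and $u^\e\to u$ in
$C^1$. In particular $K_{u^\e}\to K_u$ as distributions. The metric induced by $X_\e$ is
$\gamma^\e=\gamma_\e-S'_\e$, where the entries of $S'_\e$ are sums of entries of the
commutator $S_\e$ of $F=DX$.

The covariant curvature tensor $R[\gamma]$ is the sum of a linear expression $L(D^2\gamma)$
with constant coefficients, and of a quadratic expression in $D\gamma$ whose coefficients
are smooth functions of $\gamma$. Now $\gamma_\e\to\gamma$ in $C^2$, while $S'_\e\to0$
uniformly, and $DS'_\e\to0$ in $L^2$ by Lemma \ref{L.comm}. Therefore
\begin{equation}\label{Riem}
R[\gamma^\e]+L(D^2S'_\e)\to R[\gamma]\quad\mbox{in }L^1 .
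\end{equation}
Let $\phi\ge0$ be a test function with small support, and set $a^\e=(DY_\e)^{-1}a$ and
$b^\e=(DY_\e)^{-1}b$. The Gauss equation for $X_\e$ and a change of variables give
\[
\int\phi\,K_{u^\e}(a,b)=\int\phi(Y_\e)\,J^\e\,R[\gamma^\e](a^\e,b^\e,b^\e,a^\e),
\]
where $J^\e=(1+|Du^\e|^2\circ Y_\e)\,|\det DY_\e|>0$. The quantities $J^\e$, $a^\e$, $b^\e$
are smooth functions of $DX_\e$. So they converge uniformly, and their gradients are
bounded by $C|D^2X_\e|$. After one integration by parts, Lemma \ref{L.comm} shows that the
contribution of $L(D^2S'_\e)$ to the right-hand side tends to zero. By \eqref{Riem} and the
assumption on the sectional curvature of $\gamma$, the limit is nonnegative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P.entropy}]
Extend $(x,t)$ to affine coordinates $(x,t,y)$ on $\R^n$, with $\Pi=\{y=0\}$, and write
$K_u$ for $K_u(\partial_x,\partial_t)$. Let $\Phi=\phi(x,t)\zeta(y)$, where $\zeta\ge0$ is
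smooth, has integral $1$, and is supported near $0$. (If $n=2$, take $\Phi=\phi$.)

By \eqref{K.def}, the function $K_{u_\e}$ differs from $(K_u)_\e\ge0$ by a linear
combination of second derivatives of the commutator $S_\e$ of $F=Du$. The weight
$\Phi\,\eta''(g_\e)$ is nonnegative, and its gradient is bounded by $C(1+|D^2u_\e|)$.
Integrating by parts once and using Lemma \ref{L.comm}, we get
\[
\liminf_{\e\to0}\int\Phi\,\eta''(g_\e)\,K_{u_\e}\ge0 .
\]
If $\e$ and $\supp\zeta$ are small enough, then $\eta'(g_\e)$ is locally constant near
$\supp\Phi_x$. So \eqref{identity} gives
\[
\int\Phi\,\eta''(g_\e)\,K_{u_\e}
=-\int\big[\,\eta'(g_\e)\,u_\e\,\Phi_{xtt}+\eta(g_\e)\,\Phi_{tt}\,\big].
\]
We let $\e\to0$, and then let $\zeta$ concentrate at $0$, which is allowed because $u$ and
$g$ are continuous.
\end{proof}

\section{A maximum principle, and convexity of faces}\label{S.max}

In this section and the next two, $\Omega\subset\R^n$ is open and convex, and $u$ is
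admissible in $\Omega$. The following maximum principle is unusual in that it requires
no information on one straight part of the boundary.

\begin{proposition}\label{P.max}
Let $\Pi$ be a plane with coordinates $(x,t)$. Let $G$ be a bounded open subset of $\Pi$
that lies on one side of a line $\{t=t_0\}$ and satisfies $\bar G\subset\Omega$. If
$g\le c$ on $\partial G\setminus\{t=t_0\}$, then $g\le c$ in $G$. The same holds with both
inequalities reversed.
\end{proposition}

\begin{proof}
We may assume that $t_0=0$ and $G\subset\{t>0\}$. Fix $\delta>0$. The set
\[
Z:=\{z\in\bar G:\ t\ge\delta,\ g\ge c+\delta\}
\]
is a compact subset of $G$. Let $\chi\in C^\infty_c(G)$ be nonnegative and equal to $1$
near $Z$. Let $\theta$ be a smooth function with $\theta=0$ on $(-\infty,\delta]$ and
$\theta''>0$ on $(\delta,\infty)$. Put $\eta(s)=\theta(s-c)$ and $\phi=\chi\,\theta(t)$.

On $\supp D\chi\cap\{t\ge\delta\}$ we have $g<c+\delta$. Hence Proposition \ref{P.entropy}
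applies, and all terms of \eqref{entropy} that contain a derivative of $\chi$ vanish. What
remains is
\[
\iint\chi\,\theta''(t)\,\eta(g)\,dx\,dt\le0 .
\]
So no point of $G$ has $t>\delta$ and $g>c+\delta$, and we let $\delta\to0$. The last
assertion follows by considering $-u$.
\end{proof}

\begin{lemma}\label{L.chord}
Let $A\subset\Omega\cap\Pi$ be compact and connected, and let $p,q\in A$ have the same
$t$-coordinate. If $g\ge c$ on $A$, then $g\ge c$ on $[p,q]$. In particular, if $D(u|_\Pi)$
is constant on $A$, then $u$ is affine on every segment with endpoints in $A$.
\end{lemma}

\begin{proof}
Say $p,q\in\{t=0\}$, and let $z\in[p,q]\setminus A$. Take a small disk around $z$ that misses
$A$, and let $G_\pm$ be the component of $\{\pm t>0\}\setminus A$ that contains the
corresponding half of the disk. If both were unbounded, we could join $z$ to infinity by a
simple polygonal path in each. Together these paths would form a curve that misses $A$ and
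crosses $\{t=0\}$ only at $z$. It would separate $p$ from $q$, which is impossible since
$A$ is connected.

So we may assume that $G_+$ is bounded. Then it lies in the convex hull of $A$. Indeed, any
other point of $\{t>0\}$ lies in an open half-plane missing $A$, and the intersection of
that half-plane with $\{t>0\}$ is connected and unbounded. Thus $\bar G_+\subset\Omega$.
Since $\partial G_+\setminus\{t=0\}\subset A$, Proposition \ref{P.max} gives $g\ge c$ in
$G_+$, and hence at $z$.

For the second assertion, choose the $x$-axis parallel to the segment, and apply the first
assertion to $u$ and $-u$.
\end{proof}

We next show that the graph of $u$ cannot twist along a straight segment. For convex
functions, the second assertion below is the classical strict convexity theorem of
Alexandrov and Heinz.

\begin{lemma}\label{L.twist}
If $u$ is affine on a segment in $\Omega$, then $Du$ is constant on that segment. If $n=2$
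and $\Det D^2u\ge\delta>0$, then $u$ is not affine on any nontrivial segment.
\end{lemma}

\begin{proof}
Let $\Pi$ be any plane containing the segment. We may assume that the segment is
$I\times\{0\}$ and that $u=0$ on it. For the first assertion it suffices to show that
$f_0:=f(\cdot,0)$ is constant in $I$, and in this case we put $\delta=0$. The inequality
$\Det D^2(u|_\Pi)\ge\delta$ holds in $\Omega\cap\Pi$, as one sees by letting test functions
concentrate on $\Pi$.

The functions $u^\tau(x,t):=u(x,\tau t)/\tau$ satisfy the same inequality. Denote their
derivatives by $g^\tau$ and $f^\tau$. Then $g^\tau(\cdot,0)=0$, and as $\tau\to0$ we have
$f^\tau\to f_0$ and $u^\tau\to tf_0$ uniformly in $I\times[-1,1]$.

We test the inequality with $\psi(x)\theta(t)$, where $\psi=\zeta^2$ for a smooth $\zeta$
supported in the interior of $I$, and $\theta=(1-|t|)_+^2$. This is justified by mollifying
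$\theta$. The measure $\theta''$ has density $2$ on $(-1,1)$, together with an atom at $t=0$,
where $g^\tau$ vanishes. So \eqref{K.def} gives
\begin{equation}\label{twist}
\delta\iint\psi\theta+\iint\psi\,(g^\tau)^2
\le\iint\psi'\theta'\,g^\tau f^\tau-\frac12\iint\psi''\theta\,(f^\tau)^2,
\end{equation}
with all integrals over $I\times(-1,1)$. The right-hand side is at most
$C\|\zeta g^\tau\|_{L^2}+C$, so $\zeta g^\tau$ is bounded in $L^2$. It follows that
$f_0\in W^{1,2}_{loc}$, and that $\zeta g^\tau$ converges weakly to $t\zeta f_0'$. The
right-hand side of \eqref{twist} therefore tends to
\[
\int t\,\theta'\,dt\int\psi'f_0f_0'\,dx-\frac12\int\theta\,dt\int\psi''f_0^2\,dx ,
\]
which is zero by integration by parts in each factor of the first product. Hence $\delta=0$
and $\zeta g^\tau\to0$ in $L^2$, so that $f_0'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.local}(i)]
Write $z\sim z'$ if $u$ is affine on $[z,z']$. If $z\sim z'$ and $z\sim z''$, then $Du$ is
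constant on $[z,z']\cup[z,z'']$ by Lemma \ref{L.twist}, and so $z'\sim z''$ by Lemma
\ref{L.chord}. Thus $\sim$ is an equivalence relation. Its classes are convex and relatively
closed, and $Du$ is constant on each. Every convex set on which $u$ is affine lies in a single
class, so the classes are the faces.
\end{proof}

We need one more consequence of Proposition \ref{P.entropy}. When $u$ is convex in $x$,
the function in the next lemma is, up to its sign and an additive constant, the partial
Legendre transform of $u$.

\begin{lemma}\label{L.legendre}
Let $J$ be an open interval, and suppose that $[x_0,x_1]\times J\subset\Omega\cap\Pi$. If
$g(x_0,t)<c<g(x_1,t)$ for all $t\in J$, then
\[
t\mapsto u(x_1,t)-\int_{x_0}^{x_1}(g(x,t)-c)_+\,dx
\]
is convex in $J$.
\end{lemma}

\begin{proof}
Let $\theta\in C^\infty_c(J)$ be nonnegative. Let $\eta$ be smooth and convex, with
$\eta(s)=(s-c)_+$ for $|s-c|\ge\delta$. Let $\psi\in C^\infty_c((x_0,x_1))$ increase from $0$
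to $1$ near $x_0$, decrease to $0$ near $x_1$, and equal $1$ in between. If $\delta$ is small and
the two transitions are close enough to the endpoints, then Proposition \ref{P.entropy} applies
to $\phi=\psi(x)\theta(t)$, with $\eta'(g)=0$ in the first transition and $\eta'(g)=1$ in the
second. Letting $\psi\to1$, we obtain
\[
\int\theta''(t)\Big[\int_{x_0}^{x_1}\eta(g)\,dx-u(x_1,t)\Big]dt\le0 ,
\]
and it remains to let $\delta\to0$.
\end{proof}

\section{Propagation of inflection points}\label{S.crest}

\begin{definition}
Let $[p,q]\subset\Omega$ and $e=q-p$. A point $z_0\in[p,q]$ is a {\em crest} of $[p,q]$ if the
maximum of $\partial_eu$ over $[p,q]$ is attained at $z_0$, and is attained neither at $p$ nor
at $q$.
\end{definition}

If $u$ is neither convex nor concave on a segment, then its derivative along the segment is not
monotone. So some subsegment, with one of its two orientations, has a crest. The aim of this
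section is the following.

\begin{proposition}\label{P.crest}
Let $z_0$ be a crest of $[p,q]$, let $L$ be the line through $p$ and $q$, and let $W$ be the
face containing $z_0$. Then every closed half-plane $H$ bounded by $L$ contains a ray $r$
issuing from $z_0$ such that $r\cap\Omega\subset W$.
\end{proposition}

Since $p,q\notin W$, the ray is not contained in $L$. For the same reason, $W\cap L$ is a compact
segment, possibly a point, lying strictly between $p$ and $q$.

\begin{proof}
{\bf 1}. In the plane $\Pi$ of $H$, choose coordinates with $z_0=0$, $H=\{t\ge0\}$, and
$\partial_x=\partial_e$. Subtracting an affine function, we may assume that $u$ and $Du$ vanish
on $W$. Then $g\le0$ on $[p,q]$.

Suppose that there is no ray as in the statement. Then $W\cap H$ is compact. Otherwise it would
contain points $z_j$ tending to $\partial\Omega$ or to infinity, and a subsequential limit of the
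segments $[0,z_j]$ would give such a ray. Define
\[
N:=\{z\in H:\dist(z,W\cap H)\le\rho\},\qquad
\Sigma:=\{z\in H:\dist(z,W\cap H)=\rho\},
\]
with $\rho>0$ so small that $N\subset\Omega$ and $N\cap L\subset[p,q]$. The set $N$ is compact and
convex. Let $A$ be the component of $N\cap\{g\ge0\}$ that contains $W\cap H$, and let $A_t$ be its
slice at height $t$.

By Lemma \ref{L.chord}, every nonempty $A_t$ is a segment or a point. The heights at which $A_t$
is nonempty form an interval, and $A$ is compact. Hence the part of $A$ over any interval of
heights is connected. Also $g=0$ on $A_0$, so $A_0\subset W$. Thus
\[
T:=\inf\{t:A_t\cap\Sigma\neq\emptyset\}\in(0,\infty].
\]

{\bf 2}. We claim that $T<\infty$, and that
\begin{equation}\label{ridge}g\le0\quad\mbox{in a neighborhood of }A\cap\{0<t<T\}\mbox{ in }\Pi .
\end{equation}
Let $0<s<T$, and let $Y:=N\cap\{g\ge0\}\cap\{t\le s\}$. Then $A\cap\{t\le s\}$ is a component of
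the compact set $Y$, and it misses $\Sigma$. So it is contained in a relatively open and closed
subset $Y_1$ of $Y$ that misses $\Sigma$. Fix $0<d<\dist(Y_1,\Sigma\cup(Y\setminus Y_1))$, and put
\[
G:=\{z\in\Pi:\ 0<t<s,\ \dist(z,Y_1)<d\}.
\]
Then $\bar G\subset N$. The compact set $\{0\le t\le s,\ \dist(\cdot,Y_1)=d\}$ lies in
$N\setminus Y$, so $g\le-\delta$ on it for some $\delta>0$. The rest of $\partial G$ lies in the
lines $\{t=0\}$ and $\{t=s\}$.

If $T=\infty$, we can take $s$ so large that $\{t=s\}$ misses $N$. Proposition \ref{P.max} with
$t_0=0$ then gives $g\le-\delta$ on $\bar G$, contrary to $g(0)=0$. So $T<\infty$. Since $g\le0$ on
$N\cap L$, Proposition \ref{P.max} with $t_0=s$ gives $g\le0$ in $G$. This proves \eqref{ridge}.

{\bf 3}. For $0<t<T$ we now have $g=0$ on $A_t$, so $u$ takes a single value $\varphi(t)$ there. We
show that $\varphi$ is affine.

Fix $t_1\in(0,T)$. By the maximality of $A$, the line $\{t=t_1\}$ contains points where $g<0$
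arbitrarily close to $A_{t_1}$, on either side. Since $A$ is compact, any neighborhood of a slice
contains all nearby slices. So by \eqref{ridge} there are $\delta>0$ and a rectangle
$Q=[x_0,x_1]\times J$, with $J$ an open interval around $t_1$, such that
\[
g\le0\mbox{ in }Q,\qquad g\le-\delta\mbox{ on }\{x_0,x_1\}\times J,\qquad
A_t\subset Q\mbox{ for }t\in J.
\]
Let $a(t)$ be the $x$-coordinate of the left endpoint of $A_t$. For $-\delta<c<0$, set
\[
V_c(x,t):=u(x,t)-cx-\int_{x_0}^{x}(g(\xi,t)-c)_+\,d\xi,\qquad m_c(t):=V_c(a(t),t).
\]
Note that $\partial_xV_c=0$ wherever $g>c$. Given $t'\in J$, we have $g>c$ in a convex neighborhood
of $A_{t'}$. Hence $m_c(t)=V_c(a(t'),t)$ for $t$ near $t'$, and by Lemma \ref{L.legendre} this
function is convex near $t'$. So $m_c$ is convex in $J$. As $0\le(g-c)_+\le|c|$ in $Q$, we have
$m_c\to\varphi$ when $c\to0$. Therefore $\varphi$ is convex in $J$.

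The $x$-derivative of $-u(-x,t)$ is $g(-x,t)$, so the same argument applies to this function in the
reflected rectangle. It shows that $-\varphi$ is convex in $J$. Thus $\varphi$ is affine in $(0,T)$.

{\bf 4}. Next we show that $f=\varphi'$ on $A\cap\{0<t<T\}$. The function $w:=u-\varphi(t)$ vanishes
on this set. By Lemma \ref{L.twist}, $w_t$ is constant on each slice. Suppose that it is nonzero on
$A_{t'}$. In a small rectangle around $A_{t'}$, the zero set of $w$ is then a $C^1$ graph $t=h(x)$,
with $h'=-g/w_t$. For small $\e$, the connected set $A\cap\{|t-t'|\le\e\}$ lies in this graph, over
an interval on which $h'=0$. So $t$ is constant on it, which is absurd.

{\bf 5}. Let $A'$ be the closure of $A\cap\{0<t<T\}$. It is compact and connected, it meets $A_0$ and
$A_T$, and $D(u|_\Pi)$ is constant on it. By Lemma \ref{L.chord} it lies in a single face, which must
be $W$.

Finally, $g=0$ on $A_T$. Indeed, if $g(z)>0$ for some $z\in A_T$, then the points of $[0,z]$ close to
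$z$ would belong to $A$, in contradiction with \eqref{ridge}. So $u$ is affine on the segment $A_T$,
which meets $W$, and hence $A_T\subset W\cap H$. This is impossible, because $A_T$ meets $\Sigma$.
\end{proof}

\section{Local structure}\label{S.local}

We now improve Proposition \ref{P.crest} to a separation statement in $\R^n$.

\begin{proposition}\label{P.separate}
If $z_0$ is a crest of $[p,q]$ and $W$ is its face, then $p$ and $q$ lie in different components of
$\Omega\setminus W$.
\end{proposition}

When $W$ has interior points, the proof depends on the following description of its boundary.

\begin{lemma}\label{L.boundary}
Let $W$ be a face with nonempty interior, and suppose that $u=0$ on $W$. For every
$b\in\Omega\cap\partial W$, at least one of the following holds.
\begin{itemize}
\item[(1)] Either $u\ge0$ in a neighborhood of $b$, or $u\le0$ in a neighborhood of $b$.
\item[(2)] $W$ has a supporting hyperplane $\PP$ at $b$ with $\PP\cap\Omega\subset W$.
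\end{itemize}
\end{lemma}

\begin{proof}
Fix an interior point $o$ of $W$. Let $L$ be the line through $o$ and $b$, and let
$g=\partial_{b-o}u$. Near $b$, the points of $L$ that come before $b$ are interior to $W$, and those
beyond $b$ are outside $W$.

{\bf 1}. Suppose first that $g$ does not change sign on $[b,b']$, for some $b'\in L\cap\Omega$ beyond
$b$. Say $g\ge0$ there. Since $b'\notin W$, we may move $b'$ toward $b$ so that $g(b')>0$. For a small
vector $h$ not parallel to $L$, consider the parallelogram with vertices $o$, $b'$, $b'+h$, $o+h$. We
have $g\ge0$ on the three sides $[o,b']$, $[o,o+h]$ and $[b',b'+h]$. By Proposition \ref{P.max}, $g\ge0$
in the whole parallelogram. Since $u=0$ on $[o,o+h]$, it follows that $u\ge0$ there. These
parallelograms cover a neighborhood of $b$, so (1) holds.

{\bf 2}. Otherwise $g$ takes both signs on $L$ arbitrarily close to $b$. Then there are crests
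$z_j\to b$ of subsegments of $L$ with $g(z_j)>0$. Their faces $W_j$ are disjoint from $W$.

Let $\Pi$ be a plane containing $L$. We apply Proposition \ref{P.crest} to $z_j$ in the two halves of
$\Pi$, and pass to a subsequence along which the rays converge. This gives rays $r_\pm$ from $b$, one in
each closed half of $\Pi$. By continuity $u$ is affine on $r_\pm\cap\Omega$, so these sets lie in $W$.

Take points $z_\pm\in r_\pm\setminus\{b\}$ close to $b$. Every point of $[z_-,z_+]$ belongs to $W$. It is
also a limit of points of the convex sets $W_j$, so it is not interior to $W$. Hence $[z_-,z_+]$, which
meets $L$, does so only at $b$. This means that $r_+\cup r_-$ is a straight line, different from $L$.

Let $\PP$ be any supporting hyperplane of $W$ at $b$. It does not contain $L$, and it contains every
segment in $W$ that has $b$ as an interior point. So $\PP\cap\Pi=r_+\cup r_-$. Since $\Pi$ was arbitrary,
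(2) holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P.separate}]
Let $L$ be the line through $p$ and $q$.

{\bf 1}. If $W$ has empty interior, it lies in a hyperplane $\PP$. This hyperplane cannot contain $L$, for
then some half-plane $H$ bounded by $L$ would meet $\PP$ only in $L$, contrary to Proposition
\ref{P.crest}. So each $H\cap\PP$ is a single ray, and the same proposition gives $W=\PP\cap\Omega$. This
set separates $p$ from $q$.

{\bf 2}. Now let $W$ have an interior point $o$, and normalize $u$ to vanish on $W$. Write
$W\cap L=[b_-,b_+]$, with $b_-$ the end nearer to $p$. Since $z_0$ is a crest, $u$ is nonincreasing from
$p$ to $q$. Hence
\begin{equation}\label{signs}
u>0\ \mbox{ on }[p,b_-]\setminus\{b_-\},\qquad u<0\ \mbox{ on }[b_+,q]\setminus\{b_+\}.
\end{equation}
Radial projection toward $o$ is a continuous retraction of $\Omega\setminus\operatorname{int}W$ onto
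$\Gamma:=\Omega\cap\partial W$. So if $p$ and $q$ were in the same component of $\Omega\setminus W$, then
$b_-$ and $b_+$ would lie in the same component $\Gamma_0$ of $\Gamma$.

Suppose that alternative (2) of Lemma \ref{L.boundary} holds at a point of $\Gamma_0$. The cone with vertex
$o$ and base $\PP\cap\Omega$ lies in $W$, so near each point of $\PP\cap\Omega$ the set $W$ is a half-ball.
Hence $\Gamma_0=\PP\cap\Omega$. As $p\notin W$, the line $L$ is transversal to $\PP$, and so $b_-=b_+$. But
a transversal line meets the half-ball in more than one point, a contradiction.

Thus (1) holds at every point of $\Gamma_0$. Its two cases define open subsets of $\Gamma_0$. They are
disjoint, because $u$ cannot vanish in a neighborhood of a boundary point of $W$. By \eqref{signs}, $b_-$
lies in the first and $b_+$ in the second. This contradicts the connectedness of $\Gamma_0$.
\end{proof}

The function $xt$ is convex or concave on every line of the plane without being convex or concave. The
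last lemma of this section excludes this behavior for admissible functions.

\begin{lemma}\label{L.sign}
Let $U\subset\Omega$ be open and convex. If no segment in $U$ has a crest, then $u$ is convex in $U$ or
concave in $U$.
\end{lemma}

\begin{proof}
On each segment in $U$, the function $u$ is convex or concave. So for $p,q\in U$ in different faces,
\[
\sigma(p,q):=\sgn\big[(Du(q)-Du(p))\cdot(q-p)\big]
\]
equals $\pm1$. It is symmetric, and it is continuous on the set of such pairs.

Fix a face $W$ that meets $U$. For $q\in U\setminus W$, the value $\sigma(p,q)$ does not depend on
$p\in W\cap U$, since this set is connected. It does not depend on $q$ either. To see this, let
$q,q'\in U\setminus W$. If $[q,q']$ misses $W$, then $\sigma(p,q)=\sigma(p,q')$ by continuity. If it meets
$W$ at a point $p$, then $\sigma(p,q)=\sigma(p,q')$ because $u$ is convex or concave on all of $[q,q']$.

By symmetry, $\sigma$ is constant. So one of $\pm Du$ is a monotone map on $U$.
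\end{proof}

\begin{proof}[Proof of Theorem \ref{T.local}(ii) and (iii)]
Part (ii) follows from Lemma \ref{L.sign} and Proposition \ref{P.separate}.

For (iii), suppose that $u$ is neither convex nor concave on any ball around $z$. By (ii) there are points
$p_j,q_j\to z$ and faces $W_j$ that separate them in $\Omega$. As $W_j$ is convex and relatively closed, it
is disjoint from half-spaces
\[
H_j=\{w:(w-p_j)\cdot\nu_j\ge0\},\qquad H_j'=\{w:(w-q_j)\cdot\nu'_j\ge0\},
\]
for some unit vectors $\nu_j,\nu_j'$. We may assume that these converge to $\nu$ and $\nu'$. The convex sets
$H_j\cap\Omega$ and $H'_j\cap\Omega$ lie in different components of $\Omega\setminus W_j$. In particular they
are disjoint, which forces $\nu'=-\nu$.

Let $\PP$ be the hyperplane through $z$ normal to $\nu$, and let $w\in\PP\cap\Omega$. For small $s>0$ and
large $j$, we have $w+s\nu\in H_j$ and $w-s\nu\in H_j'$, so the segment between these points meets $W_j$.
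Therefore $Du(w)$ is the limit of the constants $Du|_{W_j}$, and this does not depend on $w$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C.MA}]
In the plane $K_u(a,b)=\det(a,b)^2\Det D^2u$, so $u$ is admissible. Let $B$ be a disk with
$\bar B\subset\Omega$. By Lemma \ref{L.twist}, the faces of $u|_B$ are points, and a point does not disconnect
$B$. By Theorem \ref{T.local}(ii), $u$ is strictly convex or strictly concave in $B$. Since $\Omega$ is
connected, the same alternative holds in all such disks.

Say $u$ is locally convex. Then $\det D^2u_\e$ converges weakly to its Monge-Amp\`ere measure. By
\eqref{K.def} it also converges to $\Det D^2u$.
\end{proof}

\section{Complete hypersurfaces}\label{S.global}

In this section $X$ is as in Theorem \ref{T.global}. A {\em lift} of a convex set $C\subset\R^{n+1}$ is a
continuous map $\lambda:C\to M$ with $X\circ\lambda=\mathrm{id}$. A {\em leaf} is the image of a lift of an
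entire $(n-1)$-dimensional affine subspace, and $E\subset M$ denotes the union of all leaves. We will prove

\begin{proposition}\label{P.leaves}
Either $E=\emptyset$ and $X$ embeds $M$ as the boundary of a convex set, or $E=M$ and $X$ is a cylinder.
\end{proposition}

This contains Theorem \ref{T.global}. The proof uses the following result of Jonker and Norman \cite{JN},
which completes a theorem of van Heijenoort \cite{vH}. An immersion is {\em locally convex} if it embeds a
neighborhood of each point as an open subset of the boundary of a convex body.

\begin{theorem}[\cite{vH, JN}]\label{T.JN}
A complete, locally convex immersion of a connected $n$-manifold into $\R^{n+1}$, $n\ge2$, is either an
embedding onto the boundary of a convex set or a cylinder.
\end{theorem}

Given Cartesian coordinates on $\R^{n+1}$, let $\pi$ be the projection onto the first $n$ of them. A
{\em chart} is an open subset of $M$ that $\pi\circ X$ maps diffeomorphically onto a convex open set
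$\Omega\subset\R^n$. We identify a chart with $\Omega$. On it, $X$ is the graph of a function $u$, which is
admissible by Proposition \ref{P.graph}.

\begin{lemma}\label{L.lift}
Let $\lambda$ be a lift of a convex set $C$.
\begin{itemize}
\item[(1)] $\lambda$ is determined by its value at one point. It is $1$-Lipschitz, and it extends to a lift
of $\bar C$.
\item[(2)] The tangent hyperplane of $X$ is the same at all points of $\lambda(C)$.
\item[(3)] If $C$ is compact and this hyperplane is not vertical, then $\lambda(C)$ is contained in a chart.
\end{itemize}
Moreover, $E$ is closed. If two different leaves meet, then $X$ embeds $M$ as a hyperplane.
\end{lemma}

\begin{proof}
Since $X$ is locally an embedding and preserves lengths, (1) follows from completeness. In a small chart, a
lifted segment is a segment on which $u$ is affine, so (2) follows from Lemma \ref{L.twist}. In (3), the map
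$\pi\circ X$ is injective on the compact set $\lambda(C)$ and is a local diffeomorphism at each of its points.
So it is a diffeomorphism on a neighborhood, whose image contains a convex neighborhood of $\pi(C)$. Closed
balls in $M$ are compact by the Hopf-Rinow theorem, so $E$ is closed by (1) and the Arzel\`a-Ascoli theorem.

Suppose that two different $(n-1)$-planes $P,P'$ lift through a point $m$. Let $C_r$ be the convex hull of
$(P\cup P')\cap\bar B_r(X(m))$. The set of $r\ge0$ for which $C_r$ lifts through $m$ is an interval containing
$0$, and it is closed by (1). It is also open. Indeed, a chart containing the lift of $C_r$ contains the lifts
of slightly larger disks in $P$ and $P'$. These lie in the face of $m$, which is convex. So the whole tangent
hyperplane at $m$ lifts. The image of this lift is open and closed, hence equal to $M$.
\end{proof}

\begin{lemma}\label{L.entire}
Every crest in a chart belongs to $E$.
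\end{lemma}

\begin{proof}
Let $z_0$ be a crest of $[p,q]$, let $L$ be the line through $p,q$, and let $e=q-p$. Let $[b_-,b_+]$ be the
intersection of $L$ with the face of $z_0$. Let $\mathcal T$ be the tangent hyperplane of $X$ at $z_0$, and let
$C_0\subset\mathcal T$ be the graph of $u$ over $[b_-,b_+]$. Take closed balls $B^j\subset\R^n$, $j\ge1$, centered
at $z_0$ and containing $[b_-,b_+]$, with radii increasing to infinity.

Inductively, let $C_j$ be maximal among the convex subsets of $\mathcal T\cap\pi^{-1}(B^j)$ that contain
$C_{j-1}$ and lift through $z_0$. By Lemma \ref{L.lift}(1) and Zorn's lemma, $C_j$ exists and is compact. Its lift
is contained in a chart $\Omega_j$, which agrees with the original chart near $[b_-,b_+]$. Points of $L$ where
$\partial_eu<\partial_eu(z_0)$ occur arbitrarily close to this segment on both sides, so $z_0$ is still a crest of
a segment of $L$ in $\Omega_j$.

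Let $W_j$ be the face of $z_0$ in $\Omega_j$. By maximality $W_j\cap B^j=\pi(C_j)$, which is a compact subset of
$\Omega_j$. So a ray $r$ from $z_0$ with $r\cap\Omega_j\subset W_j$ cannot leave $\Omega_j$ inside $B^j$, and it
satisfies $r\cap B^j\subset\pi(C_j)$. Proposition \ref{P.crest} provides such a ray in every half-plane bounded
by $L$.

The closure $C$ of $\bigcup_jC_j$ lifts through $z_0$. Let $\mathcal K$ be the recession cone of $\pi(C)$. It
contains a nonzero vector in every half-plane bounded by $\R e$. It does not contain $\pm e$, since $u$ is not
affine on any segment of $L$ that properly contains $[b_-,b_+]$. So $\mathcal K$ projects onto $\R^n/\R e$. If
$v,v'\in\mathcal K$ have opposite projections, then $v+v'\in\mathcal K\cap\R e=\{0\}$. Hence
$\mathcal K=-\mathcal K$ is a linear subspace of dimension $n-1$. Thus $C$ contains an $(n-1)$-plane through
$X(z_0)$.
\end{proof}

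\begin{proof}[Proof of Proposition \ref{P.leaves}]
{\bf 1}. If $E=\emptyset$, then $X$ is locally convex by Lemmas \ref{L.entire} and \ref{L.sign}, and it is not a
cylinder. So the conclusion follows from Theorem \ref{T.JN}.

From now on let $E\ne\emptyset$. By Lemma \ref{L.lift} we may assume that different leaves are disjoint. By
uniqueness of lifts, a leaf that meets a chart $\Omega$ does so in a full hyperplane section $\PP\cap\Omega$. So
$E\cap\Omega$ is a relatively closed union of disjoint hyperplane sections, and each component $U$ of
$\Omega\setminus E$ is convex. By Lemmas \ref{L.entire} and \ref{L.sign},
\begin{equation}\label{gaps}
u\mbox{ is convex or concave on each such }U .
\end{equation}
Disjointness also implies that the sections depend continuously on the point of $E\cap\Omega$. Suppose that a
section contains a boundary point $b$ of $U$. Then other sections cannot accumulate on it from the side of $U$,
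since they would separate $b$ from any fixed point of $U$. So near each point of this section, $U$ is a half-ball.

{\bf 2}. We show that $E=M$. If not, let $V$ be a component of $M\setminus E$, and let $\bar V$ be its completion
for its own length metric. By Step 1, $\bar V$ is a manifold with nonempty boundary, and each boundary component
is a copy of a leaf. Along a leaf the tangent hyperplane is constant. To each boundary component we attach the half
of this hyperplane that lies on the side away from $V$. The result is a $C^1$ immersion $\hat X$ of a connected
manifold $\hat V$ without boundary.

This immersion is complete. Indeed, orthogonal projection of each half-hyperplane onto its boundary is a
$1$-Lipschitz retraction of $\hat V$ onto $\bar V$, and a Cauchy sequence either approaches $\bar V$ or eventually
stays in one half-hyperplane. It is also locally convex. This follows from \eqref{gaps}, because a $C^1$ function
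that is convex on one side of a hyperplane and affine on the other side is convex.

By Theorem \ref{T.JN}, $\hat X$ is a cylinder or bounds a convex set. In the second case the closure of that set
contains an $(n-1)$-plane, so $\hat X$ is again a cylinder. We may take the boundary components of $\bar V$ to be
among its generators. For if $\hat X$ is not a hyperplane, then its generators are its only leaves, and if it is a
hyperplane, then the boundary components are disjoint and hence parallel. The generator through a point of $V$
therefore stays in $V$. It is then a leaf of $M$, contrary to $V\cap E=\emptyset$.

{\bf 3}. It remains to see that the leaves are parallel. Work in a chart $\Omega$, and let $\nu(z)$ be a continuous
unit normal to the section through $z$. Fix $z$ and $R>0$. By Lemma \ref{L.lift}(3), there is a chart that agrees
with $\Omega$ near $z$ and contains the $(n-1)$-disk of radius $R$ around $z$ in the hyperplane of its section. For
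$z'$ near $z$ on another leaf, the hyperplane through $z'$ with normal $\nu(z')$ must miss this disk. So the
component of $\nu(z')$ orthogonal to $\nu(z)$ has length at most $|z'-z|/R$. As $R$ was arbitrary, $\nu$ is
differentiable at $z$ with derivative zero. Hence $\nu$ is constant in $\Omega$.

Choose coordinates $(x,y)\in\R\times\R^{n-1}$ in which the sections are the level sets of $x$. By Lemma
\ref{L.twist}, $Du$ depends only on $x$. Then $\partial_xD_yu=D_y\partial_xu=0$, so $D_yu$ is constant. This says
that the leaves meeting $\Omega$ are parallel in $\R^{n+1}$. Since $M$ is connected, all leaves are parallel to a
single $(n-1)$-dimensional subspace $S$.

Finally, $\Lambda:=X^{-1}(S^\perp)$ is a $1$-manifold that meets each leaf exactly once, and transversally. Moving
along the leaves identifies $M$ with $\Lambda\times S$, and exhibits $X$ as a cylinder.
\end{proof}

\end{document}
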